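\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Converse to the Lee-Yang Theorem]{A Converse to the Lee-Yang Theorem\\ and Generators for Stability Preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a polynomial in any number of variables has no zeros on the closed unit polydisk if and only if it is a non-zero partition function of a finite Ising ferromagnet, taken in complex external fields covered by the Lee-Yang theorem. The identity is exact, the temperature may be prescribed, and the spins may be placed on the square lattice. It follows that every linear operator of rank at least two on polynomials of bounded degree that preserves stability on the polydisk is a limit of compositions of four classical kinds of operators, each acting on at most two variables. Limits are necessary: for no $k$ do the operators in $k$ variables generate all such preservers exactly.
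\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Lee-Yang theorem \cite{LY} states that the partition function of an Ising ferromagnet does not vanish when all fugacities lie in the open unit disk $\DD$. The proof of Asano and Ruelle \cite{As,Ru1} assembles this function from two-spin factors by linear operations that create no zeros. Borcea and Br\"and\'en \cite{BB1} determined all such operations: except in rank one, an operator has this property precisely when an associated polynomial, its symbol, has no zeros in the polydisk. Many classical non-vanishing theorems follow from their criterion \cite{BB2}.

For $\Omega\subset\CC$, call $f\in\CC[z_1,\ldots,z_n]$ {\em $\Omega$-stable} if it has no zeros in $\Omega^n$. The criterion describes stability preservers in terms of stable polynomials, but it does not say what the stable polynomials are. In one variable they are products of linear factors. In several variables, which is where symbols live, almost all of them are irreducible. Two questions therefore remain.

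\begin{problem}\label{p1}
Find an explicit construction that yields all stable polynomials.
\end{problem}

\begin{problem}\label{p2}
Decide whether the stability preservers are generated, exactly or up to limits, by operators acting on a bounded number of variables.
\end{problem}

A model for Problem~\ref{p2} is the Loewner-Whitney theorem \cite{Lo,Wh}, which factors invertible totally non-negative matrices into elementary ones. The converses to the Lee-Yang theorem known to us keep the set of spins fixed and let the temperature vary. Ruelle \cite{Ru2} showed that, among spin-flip symmetric interactions, only the ferromagnetic pair interactions have the Lee-Yang property at all temperatures. He also exhibited Lee-Yang polynomials outside this class. Wei \cite{We} and Hofgard \cite{Ho} proved a quantum counterpart, and \cite{We} studies the infinitesimal generators of stability preserving semigroups.

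The result closest to Problem~\ref{p1} is due to Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{GKVW}. They write a $\cD$-stable polynomial with constant term $1$ as $\det(I-KZ)$, where $K$ is a strict contraction of unrestricted size and $Z$ is a diagonal matrix of variables. In another direction, the planar Ising model can simulate all classical spin systems \cite{VDB,DC}. Those simulations use complex or antiferromagnetic couplings and unrestricted fields, so they carry no information about zeros.

We solve both problems for the polydisk. Once auxiliary spins are allowed, the original theorem of Lee and Yang accounts for {\em every} $\cD$-stable polynomial (Theorem~\ref{t-ising}). Thus the Asano-Ruelle method is complete: whenever a polynomial has no zeros on the closed polydisk, the method proves this in finitely many steps. The same steps, together with Laguerre's polar derivative, generate a dense set of operators with stable symbol (Theorem~\ref{t-gen}). On the boundary of the set of stable polynomials the situation is the opposite. The spanning trees of complete graphs give an infinite sequence of obstructions to exact generation (Theorem~\ref{t-neg}). We also obtain a converse to the Heilmann-Lieb theorem (Theorem~\ref{t-HL}).

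The fields in our models are complex, and cancellation between configurations is an essential part of the construction. We do not characterize the partition functions with real fields. This and one other question left open are discussed in \S\ref{s-further}.

\section{Ising Models and Elementary Operators}\label{s-main}

\subsection{The Main Theorems}

Throughout, $a\in(0,1)$ is fixed. The {\em Ising partition function} of a finite graph $G$ with vertex set $V$ is
$$
Z_G(y)=\sum_{S\subseteq V}a^{|\partial S|}\prod_{v\in S}y_v,
$$
where $\partial S$ is the set of edges with exactly one end in $S$. In physical terms, $a=e^{-2\beta J}$ with $J>0$, and $y_v=e^{-2\beta h_v}$ is the {\em fugacity} of the field $h_v$. The Lee-Yang theorem says that $Z_G$ is $\DD$-stable. A finite set $\Lambda\subset\ZZ^2$ is regarded as an induced subgraph of the square lattice.

Our first theorem answers Problem~\ref{p1}.

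\begin{theorem}\label{t-ising}
Let $f\in\CC[z_1,\ldots,z_n]$ be non-zero. The following are equivalent:
\begin{itemize}
\item[(a)] $f$ is $\cD$-stable;
\item[(b)] $f=C\,Z_\Lambda(y)$ for a constant $C$ and a finite set $\Lambda\subset\ZZ^2$, where each $y_v$ is either a constant in $\cD$ or of the form $\lambda_vz_{j(v)}$ with $\lambda_v\in\DD$.
\end{itemize}
\end{theorem}

Every $\DD$-stable polynomial $f$ is a limit of such partition functions, since $f(rz)$ is $\cD$-stable for $0<r<1$.

An operator in a few variables will be applied to polynomials in any number of variables, the others being treated as parameters.

\begin{definition}\label{d-elem}
The {\em elementary operators} in the variables $s,t$ are:
\begin{itemize}
\item[(E1)] multiplication by $1+a(s+t)+st$, or by a non-zero constant;
\item[(E2)] the {\em Asano contraction} $F_{00}+F_{10}s+F_{01}t+F_{11}st\mapsto F_{00}+F_{11}s$, defined on polynomials of degree at most one in each of $s,t$;
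\item[(E3)] the substitutions $s\mapsto\lambda t$ and $s\mapsto\lambda$, where $\lambda\in\cD$;
\item[(E4)] the {\em polar derivative} $F\mapsto F+d^{-1}(t-s)\,\partial F/\partial s$, defined on polynomials that are free of $t$ and of degree at most $d$ in $s$.
\end{itemize}
In a composition, the image obtained at each stage must lie in the domain of the next operator. Auxiliary variables are allowed.
\end{definition}

Let $\CC_\kappa[z]$, $\kappa\in\NN^n$, be the space of polynomials of degree at most $\kappa_j$ in $z_j$. The {\em symbol} of a linear operator $T:\CC_\kappa[z]\to\CC[z]$ is
$$
S_T(z,w)=T[(1+zw)^\kappa]=\sum_{\alpha\le\kappa}\binom{\kappa}{\alpha}T(z^\alpha)w^\alpha .
$$
One says that $T$ {\em preserves $\DD$-stability} if it maps every $\DD$-stable polynomial to a $\DD$-stable polynomial or to zero. The next two theorems answer Problem~\ref{p2}.

\begin{theorem}\label{t-gen}
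A linear operator $T:\CC_\kappa[z]\to\CC_\gamma[z]$ preserves $\DD$-stability if and only if either
\begin{itemize}
\item[(a)] $T(f)=\ell(f)P$ for a linear functional $\ell$ and a $\DD$-stable polynomial $P$, or
\item[(b)] $T$ is a limit of operators $\CC_\kappa[z]\to\CC_\gamma[z]$ that are finite compositions of elementary operators.
\end{itemize}
If $S_T$ is $\cD$-stable, then $T$ itself is such a finite composition.
\end{theorem}

Attach a variable $z_e$ to each edge of the complete graph $K_r$, and put
$$
L_r(z)=\sum_{B}\prod_{e\in B}(1-z_e)\prod_{e\notin B}(1+z_e),
$$
where $B$ runs over the spanning trees of $K_r$.

\begin{theorem}\label{t-neg}
Let $r\ge4$ and $2k<\binom r2$. The polynomial $L_r$ is $\DD$-stable, but it cannot be obtained from the constant $1$ by finitely many linear operators each of which acts on at most $k$ variables and has a $\DD$-stable symbol. In particular, multiplication by $L_r$ is not a composition of such operators.
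\end{theorem}

The degrees and the number of auxiliary variables are unrestricted here. The elementary operators satisfy the hypothesis with $k=2$. Hence $L_4$ is not an Ising partition function with fugacities $\lambda_v$ or $\lambda_vz_{j(v)}$, $\lambda_v\in\cD$, on any graph. So Theorem~\ref{t-ising} does not extend to all $\DD$-stable polynomials.

\subsection{Background on Stable Polynomials}\label{ss-back}

We use the following known facts.

By Hurwitz' theorem, a limit of $\DD$-stable polynomials of bounded degree is $\DD$-stable or zero. The same then holds after a variable is set equal to a point of $\cD$.

If $F$ has degree at most $d$ in $s$, its {\em polarization} is the unique polynomial that is symmetric and multi-affine in $s_1,\ldots,s_d$ and reduces to $F$ when all $s_j=s$. It is obtained by applying (E4) with $d,d-1,\ldots,1$. By the Grace-Walsh-Szeg\"o theorem, it is $\DD$-stable if and only if $F$ is; see \cite[\S2.2]{BB1}.

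These facts hold equally for the open upper half-plane $H$. Partial derivatives of $H$-stable polynomials are $H$-stable or zero.

\begin{theorem}[{Borcea-Br\"and\'en \cite[Theorem 6.3 and Remark 6.1]{BB1}}]\label{t-BB}
A linear operator $T:\CC_\kappa[z]\to\CC[z]$ preserves $\DD$-stability if and only if it is as in Theorem~\ref{t-gen}\,{\rm(a)} or $S_T$ is $\DD$-stable.
\end{theorem}

The symbols of (E2) and (E4) are $1+sw_1w_2$ and $(1+sw)^{d-1}(1+tw)$. Those of (E1) and (E3) are also products of $\DD$-stable factors. So all elementary operators preserve $\DD$-stability.

\section{Realization of Stable Polynomials}\label{s-real}

The plan is to write $f$ as a product of stable binomials plus an exponentially small remainder. One spin then switches between the two terms. The spin system that produces the remainder loses only a polynomial factor, which the exponential smallness absorbs.

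\subsection{Pair Systems and Ising Chains}

Call $\varphi(s,t)=\sum_{j,k=0}^1\varphi_{jk}s^jt^k$ a {\em bond} if it is $\cD$-stable or equal to $1+st$. A {\em pair system} is a finite graph with a bond $\varphi^{uv}$ on each edge $uv$ (oriented arbitrarily) and a fugacity $y_v=c_vz^{\alpha_v}$, $c_v\in\cD$, $\alpha_v\in\NN^n$, at each vertex. Its partition function is
$$
\sum_{\sigma\in\{0,1\}^V}\ \prod_v y_v^{\sigma_v}\prod_{uv}\varphi^{uv}_{\sigma_u\sigma_v}.
$$
The bond $1+st$ forces two spins to be equal. Put
$$
A=\begin{pmatrix}1&a\\a&1\end{pmatrix},\qquad
\Delta(\lambda)=\begin{pmatrix}1&0\\0&\lambda\end{pmatrix}.
$$

\begin{lemma}\label{l-chain}
Let $\varphi$ be a bond. For every sufficiently large $\ell$ there are $C\ne0$ and $\lambda_0,\ldots,\lambda_\ell\in\cD$ such that
\begin{equation}\label{e-chain}
(\varphi_{jk})=C\,\Delta(\lambda_0)A\Delta(\lambda_1)A\cdots A\Delta(\lambda_\ell).
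\end{equation}
\end{lemma}

\begin{proof}
Let invertible matrices act projectively on the vectors $(1,t)^{\mathsf T}$. Then $A$ is an automorphism of $\DD$ that moves $0$ by some hyperbolic distance $\delta>0$, and the $\Delta(\lambda)$ with $|\lambda|=1$ are the rotations.

Take all $|\lambda_j|=1$ in \eqref{e-chain}. The images of $0$ under the partial products form a broken geodesic from $0$ with $\ell$ segments of length $\delta$, and every such broken geodesic occurs. For $\ell\ge2$ it may be closed or straight, so by continuity and rotation its end may be any point within distance $\ell\delta$ of $0$. The last rotation is free. Hence every automorphism of $\DD$ has the form \eqref{e-chain} for all large $\ell$. This covers $\varphi=1+st$.

If $\varphi$ is $\cD$-stable, then $|\varphi_{10}+\varphi_{11}t|<|\varphi_{00}+\varphi_{01}t|$ on $\cD$. It suffices to write $(\varphi_{jk})=C\,\Gamma_1\Delta(\lambda)\Gamma_2$ with $\lambda\in[0,1)$ and automorphisms $\Gamma_1,\Gamma_2$ of $\DD$. If the matrix is invertible, it maps $\DD$ onto a disk with closure in $\DD$. Let $\Gamma_1$ send $0$ to the hyperbolic center of that disk. Then $\Gamma_1^{-1}(\varphi_{jk})$ maps $\DD$ onto some $\lambda\DD$, as required. Otherwise the matrix is $C(1,p)^{\mathsf T}(1,q)$ with $p,q\in\DD$, and we take $\lambda=0$,
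$\Gamma_1=\left(\begin{smallmatrix}1&\bar p\\p&1\end{smallmatrix}\right)$,
$\Gamma_2=\left(\begin{smallmatrix}1&q\\\bar q&1\end{smallmatrix}\right)$.
\end{proof}

\begin{lemma}\label{l-lattice}
The partition function of a planar pair system equals $C\,Z_\Lambda(y)$ for some $C\neq0$ and some finite $\Lambda\subset\ZZ^2$, with each $y_v$ equal to $\lambda_v$ or $\lambda_vz_{j(v)}$, $\lambda_v\in\cD$.
\end{lemma}

\begin{proof}
Replace each fugacity $cz^\alpha$ by $c$, and attach to the vertex $|\alpha|$ pendant vertices by bonds $1+st$, giving $\alpha_j$ of them fugacity $z_j$. Split each vertex of degree greater than three into a path of bonds $1+st$, giving the additional vertices fugacity $1$. This preserves the partition function and can be done within the plane.

A planar graph of maximum degree at most three can be drawn in $\ZZ^2$ with its edges represented by internally disjoint lattice paths \cite{Va}. After dilation by a large integer, the drawing is an induced subgraph $\Lambda$ and all these paths are as long as we please. Up to the constant, the right side of \eqref{e-chain} is the partition function of an Ising path with given end spins. So we realize each bond on its path by Lemma~\ref{l-chain}, absorbing $\lambda_0$ and $\lambda_\ell$ into the fugacities of the ends.
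\end{proof}

\subsection{Polynomials with Small Coefficients}

Consider pair systems with a root, all of whose blocks are edges or triangles. Their graphs are planar. Call a polynomial $P$ {\em realizable} if, for some such system, the configurations with root spin $0$ have total weight $1$ and those with root spin $1$ have total weight $P$. A single vertex realizes $cz^\alpha$ for any $c\in\cD$.

\begin{lemma}\label{l-sum}
Let $K\ge1$. A polynomial with at most $K$ terms, all of whose coefficients have modulus at most $(2K)^{-16}$, is realizable.
\end{lemma}

\begin{proof}
Let $P,Q$ be realized by disjoint systems with roots $u,v$. Add a new root $o$ of fugacity $1$. Put the bond $1+s/27+st/3$ on $ou$ and on $ov$, with $s$ referring to $o$, and put the bond $1+(s+t)/3$ on $uv$. If $\sigma_o=0$, only $\sigma_u=\sigma_v=0$ contributes, with weight $1$. If $\sigma_o=1$, the total weight is
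$$
P*Q:=3^{-5}\left(\tfrac13+P+Q\right).
$$
So $P*Q$ is realizable, and therefore so is
$$
(P*Q)*\left(-\tfrac13-3^{-6}\right)=3^{-10}(P+Q).
$$
Choose $k$ with $K\le2^k<2K$. A binary tree of these operations realizes every sum of $2^k$ monomials with coefficients of modulus at most $3^{-10k}$. Finally, $3^{-10k}\ge2^{-16k}>(2K)^{-16}$.
\end{proof}

\subsection{Product Expansions}

Expansions of the following kind go back, in one variable, to Ritt \cite{Ri}. The exponent $N$ makes them converge beyond the unit polydisk.

\begin{lemma}\label{l-prod}
Let $f$ be $\cD$-stable with $f(0)=1$. There are $R>1$, an integer $N\ge1$ and numbers $c_\alpha$, $\alpha\in\NN^n\setminus\{0\}$, such that
$$
f(z)=\prod_{\alpha}(1+c_\alpha z^\alpha)^N,\qquad \sum_\alpha|c_\alpha|R^{|\alpha|}\le\tfrac14 .
$$
\end{lemma}

\begin{proof}
By compactness, $f$ has no zeros on a polydisk of radius greater than $1$. Hence $\log f=\sum_{\alpha\neq0} b_\alpha z^\alpha$ with $\sum|b_\alpha|R^{|\alpha|}\le N/8$ for suitable $R>1$ and $N$. The formal identity $\log f=N\sum\log(1+c_\alpha z^\alpha)$ is equivalent to the recursion
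$$
c_\alpha=\frac{b_\alpha}{N}+\sum_{k\ge2,\ k\beta=\alpha}\frac{(-c_\beta)^k}{k}.
$$
Put $s_d=\sum_{|\alpha|\le d}|c_\alpha|R^{|\alpha|}$, so that $s_0=0$. If $s_{d-1}\le1/4$, then
$$
s_d\le\tfrac18+\sum_{k\ge2}s_{d-1}^k\le\tfrac18+\tfrac1{12}<\tfrac14 .
$$
This proves the bound, and with it the convergence of the product.
\end{proof}

\subsection{Proof of Theorem \ref{t-ising}}

Assume (b). By the theorems of Lee-Yang and Hurwitz, the non-zero polynomial $f$ does not vanish as long as all the variable fugacities $\lambda_vz_{j(v)}$ lie in $\DD$. This gives (a).

Assume (a), with $f(0)=1$. It is enough to show that every such $f$ is the partition function of a planar pair system. Indeed, we may then apply Lemma~\ref{l-lattice} to $f(z/r)$, which is $\cD$-stable for $r<1$ close to $1$, and replace $z$ by $rz$.

With the notation of Lemma~\ref{l-prod}, set
$$
F_d=\prod_{|\alpha|\le d}(1+c_\alpha z^\alpha)^N,\qquad
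\theta_d=\prod_{|\alpha|\le d}(1-2|c_\alpha|)^N,\qquad
g_d=\frac{f-F_d}{\theta_d}.
$$
We have $\theta_d\ge(1-2\sum|c_\alpha|)^N\ge2^{-N}$. Let $\|\cdot\|$ be the sum of the moduli of the coefficients. This norm is submultiplicative, and $\sum_{|\alpha|>d}|c_\alpha|\le R^{-d}/4$. Therefore
$$
\|g_d\|\le2^Ne^{N/4}\big(e^{NR^{-d}/4}-1\big)=O(R^{-d}),\qquad d\to\infty .
$$
On the other hand $\deg F_d\le Nd(d+1)^n$, so $g_d$ has $O(d^{n(n+1)})$ terms. By Lemma~\ref{l-sum}, $g_d$ is realizable for large $d$.

Take a system realizing $g_d$, with root $o$. For each $\alpha$ with $|\alpha|\le d$ and $c_\alpha\ne0$, attach to $o$ exactly $N$ pendant vertices of fugacity $z^\alpha$, using
$$
1+(1-2|c_\alpha|)s+c_\alpha t
$$
on the new edges, with $s$ referring to $o$. This is a bond, since the moduli of its non-constant coefficients sum to $1-|c_\alpha|<1$.

If $\sigma_o=0$, the pendant spins are independent and the total weight is $F_d$. If $\sigma_o=1$, they must all be $0$, and the total weight is $\theta_dg_d$. The resulting planar system has partition function $F_d+\theta_dg_d=f$. \qed

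\section{Factorization of Stability Preservers}\label{s-fact}

For $F$ as in (E2), write $\tr_{s,t}F=F_{00}+F_{11}$. This is an Asano contraction followed by the substitution $s\mapsto1$. The next lemma is the standard way of recovering an operator from its symbol; compare \cite[\S2]{BB1}.

\begin{lemma}\label{l-symbol}
Let $T:\CC_\kappa[z]\to\CC[z]$ be linear, and let $F$ have degree at most $\kappa$ in $z$, possibly with further variables. Polarize $F(u)S_T(z,w)$ in each $u_j$ and each $w_j$ with degree $\kappa_j$, and apply $\tr_{u_{jk},w_{jk}}$ for all $j$ and $1\le k\le\kappa_j$. The result is $T(F)$.
\end{lemma}

\begin{proof}
Write $F=\sum F_\alpha u^\alpha$. Let $e_\alpha(u)$ be the sum of the $\binom\kappa\alpha$ square-free monomials that contain $\alpha_j$ of the variables $u_{jk}$ for each $j$. The two factors have polarizations $\sum F_\alpha\binom\kappa\alpha^{-1}e_\alpha(u)$ and $\sum T(z^\alpha)e_\alpha(w)$. The traces send $e_\alpha(u)e_\beta(w)$ to $\binom\kappa\alpha$ if $\alpha=\beta$, and to $0$ otherwise.
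\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-gen}]
Suppose that $S_T$ is $\cD$-stable, and write $S_T=C\,Z_\Lambda(y)$ by Theorem~\ref{t-ising}. Rename the variables of the input $F$ as $u$. For each edge of $\Lambda$, multiply by $1+a(s+t)+st$ in two new variables. Merge the variables at each vertex by Asano contractions. An isolated vertex requires a factor $1+s$, which up to a constant is an edge factor at $t=1$. We have now multiplied $F(u)$ by $Z_\Lambda$.

Substituting the fugacities and multiplying by $C$ gives $F(u)S_T(z,w)$. This polynomial has degree at most $\kappa_j$ in $u_j$ and in $w_j$. The operations in Lemma~\ref{l-symbol} are therefore compositions of (E2)--(E4), and they produce $T(F)$. This proves the last assertion.

Now let $T$ preserve $\DD$-stability and not be of type (a). By Theorem~\ref{t-BB}, $S_T$ is $\DD$-stable. For $0<r<1$, the operator $T_r:\CC_\kappa[z]\to\CC_\gamma[z]$ with symbol $S_T(rz,rw)$ is a finite composition of elementary operators, and $T_r\to T$ as $r\to1$. The converse follows from \S\ref{ss-back}.
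\end{proof}

\begin{remark}\label{r-half}
The map
\begin{equation}\label{e-cayley}
f\mapsto\hat f(z)=(1-z)^\kappa f\!\left(i\,\frac{1+z}{1-z}\right),
\end{equation}
taken in each variable, is a linear bijection of $\CC_\kappa[z]$ that carries the $H$-stable polynomials onto the $\DD$-stable ones. So Theorem~\ref{t-gen} also describes the preservers of $H$-stability. In the proof we used that $Z_\Lambda(y)$ has much lower degree in $w_j$ than the number of spins carrying $w_j$. In a half-plane variable $x$, this passage to a lower degree bound is a division by a power of $x+i$.
\end{remark}

\section{Obstructions on the Boundary}\label{s-neg}

In this section we prove Theorem~\ref{t-neg}. We attach matroids to the points of the torus and show that a minor $M(K_r)$ can never be created. The use of matroids to obstruct representations of stable polynomials is due to Br\"and\'en \cite{Br}.

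\subsection{Tangent Cones and Matroids}

For a non-zero polynomial $P$, let $\tau(P)$ be its lowest non-zero homogeneous component and $\ord P$ the degree of $\tau(P)$. If $P$ is $H$-stable, so is $\tau(P)$ by Hurwitz' theorem. In particular $\tau(P)$ does not vanish at $\mathbf 1=(1,\ldots,1)$. The following facts are variants of standard ones about localizations of hyperbolic polynomials \cite{ABG}.

\begin{lemma}\label{l-local}
Let $Q(x,y)$ be $H$-stable, where $x=(x_1,\ldots,x_n)$ and $y$ is a single variable. Let $m$ be the lowest total degree in $x$ of a term of $Q$.
\begin{enumerate}
\item The part of $Q$ of degree $m$ in $x$ is $h(x)q(y)$, where $h$ and $q$ are $H$-stable.
\item If $y_0\in\RR$ is a zero of $q$ of multiplicity $\mu$, then $\ord Q(x,y_0+y)=m+\mu$.
\item If $Q=Q_0+yQ_1$ with $Q_0(x),Q_1(x)$ non-zero, then $|\ord Q_0-\ord Q_1|\le1$. If the orders agree, $\tau(Q_0)$ and $\tau(Q_1)$ are proportional.
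\end{enumerate}
\end{lemma}

\begin{proof}
(1) The part in question, $\tilde Q$, is $H$-stable by Hurwitz' theorem, and so is $q(y)=\tilde Q(\mathbf1,y)$. Let $b\in\RR^n$ and $y\in H$. The polynomial $t\mapsto\tilde Q(b+t\mathbf1,y)/q(y)$ is monic. It has no zeros in $H$ and, by homogeneity, none in $-H$. So $\tilde Q(b,y)/q(y)$ is real for all $y\in H$, and hence is independent of $y$.

(2) Take $y_0=0$ and put $U(t,y)=t^{-m}Q(t\mathbf1,y)$. Then $U(0,y)=q(y)$, and $\ord Q=m+\ord U$ because $\tau(Q)(\mathbf 1,1)\ne0$. Exactly $\mu$ roots $y(t)$ of $U$ tend to $0$ with $t$, and it suffices to show that they are $O(t)$. Otherwise some root has a Puiseux expansion starting with $ct^\nu$, where $c\ne0$ and $0<\nu<1$. Its conjugates start with $c\omega t^\nu$, where $\omega$ runs over a non-trivial group of roots of unity. For $t\in H$ these leading terms have non-positive imaginary parts and sum to zero. So they are real for all $t\in H$, which is impossible.

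(3) Both $Q_0$ and $Q_1$ are $H$-stable, and $\Im(Q_1/Q_0)\le0$ on $H^n$. The function $Q_1(t\mathbf1)/Q_0(t\mathbf1)$ maps $H$ into a closed half-plane, so its order at $0$ is $-1$, $0$ or $1$. The last claim follows from (1).
\end{proof}

We shall also use that, for $H$-stable $Q_0$, the polynomial $Q_0+yQ_1$ is $H$-stable if and only if $\Im(Q_1/Q_0)\le0$ on $H^n$. Two published results are needed.

\begin{theorem}[{Choe-Oxley-Sokal-Wagner \cite[Theorems 6.1 and 7.1]{COSW}}]\label{t-COSW}
The non-zero coefficients of a homogeneous $H$-stable polynomial all have the same argument. If the polynomial is multi-affine, its support is the set of bases of a matroid.
\end{theorem}

\begin{theorem}[Lucas \cite{Lu}]\label{t-Lucas}
Let $M$ be a binary matroid on $E$ with rank function $\rho$. Let $K$ be a matroid on $E$ whose bases form a proper subset of the bases of $M$. Then there is a set $X$ with $\emptyset\ne X\subsetneq E$ such that $|B\cap X|=\rho(X)$ for all bases $B$ of $K$.
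\end{theorem}

Lucas proves that the maximal such $K$ have the form $M|X\oplus M/X$, which gives the statement above.

From now on $M$ is the cycle matroid of $K_r$, $r\ge4$, with ground set $E$ and rank function $\rho$. It is simple and binary, and it satisfies:
\begin{itemize}
\item[(M1)] $\rho(X)+\rho(E\setminus X)\ge\rho(E)+2$ whenever $|X|\ge2$ and $|E\setminus X|\ge2$;
\item[(M2)] for distinct $e,e'\in E$ there is $S\subseteq E\setminus\{e,e'\}$ with $\rho(S\cup e)<\rho(S\cup e')$.
\end{itemize}
Property (M1) holds by $3$-connectivity. For (M2), let $S\cup e$ be a triangle avoiding $e'$. The dual $M^*$ is also binary, has no loops or coloops, and satisfies (M1) and (M2).

\begin{definition}
A homogeneous $H$-stable polynomial {\em contains $M$} if $E$ can be identified with a set of its variables, and a monomial $x^\alpha$ can be chosen, so that for $S\subseteq E$ the monomial $x^\alpha\prod_{e\in S}x_e$ occurs in it exactly when $S$ is a basis of $M$.
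\end{definition}

Equivalently, the matroid of its full polarization, with any degree bounds, has a minor isomorphic to $M$. Indeed, two copies of the same variable cannot both be elements of such a minor, since by (M2) no transposition is an automorphism of $M$.

Since $M$ is simple, we also have the following.
\begin{itemize}
\item[(M3)] Any two variables that belong to $E$ or divide $x^\alpha$ occur together in $x^\alpha\prod_{e\in B}x_e$ for some basis $B$.
\end{itemize}

\subsection{Sums with a Common Interlacer}

\begin{lemma}\label{l-amalg}
Let $f_1,\ldots,f_p$ be homogeneous of degree $d$ or zero, and let $v$ be a new variable. Let $h\ne0$ be homogeneous of degree $d-1$ or $d+1$. Put $P_j=f_j+vh$ in the first case and $P_j=h+vf_j$ in the second. If all $P_j$ are $H$-stable and $f=\sum f_j$ contains $M$, then some $P_j$ contains $M$.
\end{lemma}

\begin{proof}
After polarization, all polynomials are multi-affine. Replacing each monomial by its complement preserves $H$-stability of homogeneous polynomials. It turns the second case into the first, with $M^*$ in place of $M$. The argument below applies to both matroids, so we treat the first case only.

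By Theorem~\ref{t-COSW}, the support of $f$ is the union of the supports of the $f_j$. Since $\Im(f_j/h)\ge0$ on the product of upper half-planes, $f+vh$ is $H$-stable. Let $N$ be its matroid, and let $x^\alpha=\prod_{c\in C}x_c$ exhibit $M$ in $f$.

Suppose that $v$ lies in the closure of $C$ in $N$. As $v$ is not a loop, it can be exchanged for an element of $C$ without changing that closure. Then $M$ is a minor of $N/v$, which is the matroid of $h$, and every $P_j$ contains $M$.

Otherwise contract $C$ and restrict to $E\cup v$. Discard those $j$ for which $f_j$ supplies no basis of $M$. Each remaining $P_j$ gives a matroid $N_j$ on $E\cup v$. The bases of the matroids $K_j=N_j\setminus v$ together make up the bases of $M$, and $J=N_j/v$ does not depend on $j$. Let $\rho_j$ and $\eta$ be the rank functions of $K_j$ and $J$. Both $\rho-\eta$ and $\rho_j-\eta$ are increasing with values in $\{0,1\}$, because they record whether a set spans $v$. We may assume that $K_j\ne M$ for all $j$.

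If $e$ is a loop of $K_j$, then $\eta(e)=0$, so $\rho-\eta=1$ on all sets containing $e$. Hence
\begin{equation}\label{e-loop}
\eta(S)=\rho(S\cup e)-1,\qquad S\subseteq E\setminus e .
\end{equation}
If $e$ is a coloop of $K_j$, then $\rho_j(E\setminus e)=\rho(E)-1\le\eta(E\setminus e)$, so $\rho_j=\eta$ on all subsets of $E\setminus e$. Hence
\begin{equation}\label{e-coloop}
\eta(S)=\rho_j(S\cup e)-1\le\rho(S\cup e)-1,\qquad S\subseteq E\setminus e .
\end{equation}
By \eqref{e-loop}, \eqref{e-coloop} and (M2), no $K_j$ has both a loop and a coloop.

Fix $j$, and call a non-empty set $X\subsetneq E$ {\em tight} if every basis of $K_j$ meets it in $\rho(X)$ elements. For such a set,
$$
\rho(E)-\rho(X)=\rho_j(E\setminus X)\ge\eta(E\setminus X)\ge\rho(E\setminus X)-1 .
$$
By (M1), either $X=\{e\}$ and $e$ is a coloop of $K_j$, or $X=E\setminus e$ and $e$ is a loop. A tight set exists by Theorem~\ref{t-Lucas}.

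If $e$ is a coloop, then $K_j/e=M/e$. Otherwise Theorem~\ref{t-Lucas} for $M/e$ would give a tight set properly containing $e$, and hence a loop. If $e$ is a loop, then $K_j\setminus e=M\setminus e$. Otherwise the theorem for $M\setminus e$ would give a tight set properly contained in $E\setminus e$, and hence a coloop.

If some $K_j$ has a loop $e$, then $K_j\setminus e=M\setminus e$, and $J\setminus e=M/e$ by \eqref{e-loop}. So $N_j\setminus e$ is $M$ with $e$ renamed $v$, and $P_j$ contains $M$.

Finally, suppose that every $K_j$ has a coloop. Since $M$ has none, two different elements $e,e'$ occur as coloops. Equality holds in \eqref{e-coloop} for both. This gives $\rho(S\cup e)=\rho(S\cup e')$ for all $S\subseteq E\setminus\{e,e'\}$, contrary to (M2).
\end{proof}

\subsection{Contraction and Polarization}

A {\em Cayley transform} of a $\DD$-stable polynomial $F$ is a polynomial
$$
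P(x)=\prod_j(c_jx_j+d_j)^{\kappa_j}\,F(\phi_1(x_1),\ldots,\phi_n(x_n)),
$$
where $\kappa_j\ge\deg_{z_j}F$ and $\phi_j(x)=(a_jx+b_j)/(c_jx+d_j)$ maps $H$ onto $\DD$. It is $H$-stable. The support of $\tau(P)$ depends only on the {\em base point} $\zeta=(\phi_j(0))_j$, because it is the support of the lowest part of the Taylor expansion of $F$ at $\zeta$. In particular, it does not depend on $\kappa$.

We say that $F$ {\em contains $M$ at $\zeta$} if $\tau(P)$ contains $M$. We call $F$ {\em $M$-free} if this happens at no point of the torus, and we count $0$ as $M$-free. Lemma~\ref{l-local}\,(3) shows that $\tau(Q)|_{y=0}=\tau(Q_0)$ whenever $Q_0\neq0$. This has the following consequence.
\begin{itemize}
\item[(S)] Let $F$ have degree at most one in $s$, and let $|\xi|=1$. If $F|_{s=\xi}$ contains $M$ at $\zeta$, then $F$ contains $M$ at $(\zeta,\xi)$.
\end{itemize}

\begin{lemma}\label{l-trace}
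If $F$ is $\DD$-stable, $M$-free and of degree at most one in each of $s,t$, then $\tr_{s,t}F$ is $M$-free.
\end{lemma}

\begin{proof}
The case $F=F_{00}(1+st)$ follows from (S), so we exclude it. Apply an arbitrary Cayley transform in the other variables, keeping the names $F_{jk}$. For $|\omega|=1$, substitute
$$
s=\omega\,\frac{1+iu}{1-iu},\qquad t=-\bar\omega\,\frac{1+iv}{1-iv}
$$
and clear denominators. We obtain $h+bu+cv+guv$, where
$$
h=F_{00}-F_{11}+\omega F_{10}-\bar\omega F_{01},\qquad b+c=-2i(F_{00}+F_{11}).
$$
Choose $\omega$ with $h\ne0$, and let $m=\ord h$. Assuming $b+c\neq0$, we must show that $\tau(b+c)$ does not contain $M$. By (S), $h+bu$ and $h+cv$ are Cayley transforms of $M$-free polynomials. By Lemma~\ref{l-local}\,(3), $b$ and $c$ have no terms of degree below $m-1$.

Suppose that their components $b',c'$ of degree $m-1$ are not both zero. Then $\tau(h+bu)=\tau(h)+b'u$ and $\tau(h+cv)=\tau(h)+c'v$. By Theorem~\ref{t-COSW} there is no cancellation in $b'+c'$, so $\tau(b+c)=b'+c'$. Now Lemma~\ref{l-amalg} applies.

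Otherwise Lemma~\ref{l-local}\,(3) gives $b=\beta h+b_1$ and $c=\gamma h+c_1$, where $b_1,c_1$ have no terms of degree at most $m$, and $\beta,\gamma$ are constants with non-positive imaginary parts. If $\beta+\gamma\ne0$, then $\tau(b+c)$ is a multiple of $\tau(h)$, and (S) applies.

If $\beta+\gamma=0$, both constants are real. The substitution $u=-1/(w+\beta)$ turns $h+bu$ into $wh-b_1$, which is again a Cayley transform of an $M$-free polynomial. So $b_1$ is zero or has order $m+1$. If $b'$ now denotes its component of degree $m+1$, then $w\tau(h)-b'$ is $H$-stable and does not contain $M$. The same holds for the corresponding component $c'$ of $c_1$. As before, $\tau(b+c)=b'+c'$, and Lemma~\ref{l-amalg} applies.
\end{proof}

\begin{lemma}\label{l-deriv}
Let $P(x,w)$ be a Cayley transform of a $\DD$-stable $M$-free polynomial. If $\partial_wP\ne0$, then $\tau(\partial_wP)$ does not contain $M$.
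\end{lemma}

\begin{proof}
Write $P=\sum_{k=0}^\kappa A_k(x)w^k$, where $\kappa$ is the degree bound used for $w$. Let $h(x)p(w)$ be the part of lowest degree $m$ in $x$.

If $p(0)=0$, then $\tau(P)$ involves $w$ by Lemma~\ref{l-local}\,(2). Thus $\tau(\partial_wP)=\partial_w\tau(P)$, which cannot contain $M$. If $p(0)p'(0)\ne0$, then $\tau(P)$ and $\tau(\partial_wP)$ are both multiples of $h$. So we may assume that $p(0)=1$ and $p'(0)=0$.

Put $Q(x,y)=y^\kappa P(x,-1/y)$. Its part of degree $m$ in $x$ is $h(x)q(y)$, where $q$ is monic of degree $\kappa$. The zeros of $q$ lie outside $H$ and sum to zero, so they are real. Let $y_1,\ldots,y_l$ be the distinct zeros, with multiplicities $\mu_j$, and put $\sigma=\sum\mu_jy_j^2=-p''(0)$. By Lemma~\ref{l-local}\,(2), $\tau(Q(x,y_j+y))$ is a constant multiple of
$$
h(x)y^{\mu_j}+f_j(x)y^{\mu_j-1}+\cdots,
$$
with $f_j$ homogeneous of degree $m+1$ or zero. Differentiating $\mu_j-1$ times in $y$ and rescaling, we see that $f_j+vh$ is $H$-stable and does not contain $M$.

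Let $Q'$ be the part of $Q$ of degree $m+1$ in $x$. As a function of $y$, the quotient $Q'/q$ is bounded at infinity and has at most simple poles, with residues $f_j$. Since $q$ has no term $y^{\kappa-1}$, the coefficient of $y^{\kappa-1}$ in $Q'$ is $\sum f_j$. That coefficient is also the component of degree $m+1$ of $-A_1$. Hence $-\partial_wP$ has no terms of degree below $m+1$, and its component of degree $m+1$ is
\begin{equation}\label{e-comp}
\sum_{j=1}^l\left(f_j+\frac\sigma l\,wh\right).
\end{equation}
The polynomials $f_j+(v+\sigma w/l)h$ are $H$-stable. They do not contain $M$: the variables $v,w$ never occur together, so by (M3) a copy of $M$ would involve at most one of them and would give a copy in $f_j+vh$. By Lemma~\ref{l-amalg}, \eqref{e-comp} does not contain $M$.

It remains to see that \eqref{e-comp} is not zero. If it were, then $\sigma=0$, so $p=1$, and $A_1$ would have no terms of degree below $m+2$. For $x\in H^n$, the quotient $A_1/A_0$ is the sum of the zeros of $Q(x,\cdot)$, so $A_0+wA_1$ is $H$-stable. As $\ord A_0=m$, Lemma~\ref{l-local}\,(3) forces $A_1=0$. All zeros of $Q(x,\cdot)$ are then real. So the holomorphic functions $A_k/A_0$ are real on $H^n$, and hence constant. Thus $P=A_0(x)p(w)=A_0(x)$, contrary to $\partial_wP\ne0$.
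\end{proof}

\begin{lemma}\label{l-polar}
Let $F(z,s)$ be $\DD$-stable, $M$-free and of degree at most $\kappa$ in $s$. Then its polarization $\Pi(z,s_1,\ldots,s_\kappa)$ is $M$-free.
\end{lemma}

\begin{proof}
Polarization commutes with $\tau$ and with a M\"obius change of the variable $s$. So $\Pi$ contains $M$ at a {\em diagonal} point $(\zeta,\xi,\ldots,\xi)$ if and only if $F$ contains $M$ at $(\zeta,\xi)$. We use induction on $\kappa$, the case $\kappa\le1$ being trivial. Suppose that $\Pi$ contains $M$ at a non-diagonal point $(\zeta,\xi_1,\ldots,\xi_\kappa)$.

If $\xi_j\ne\xi_k$, the corresponding local variables never occur together in the lowest part of $\Pi$. To see this, choose a half-plane coordinate $y$ in which $\xi_j$ is $0$ and $\xi_k$ is $\infty$. By symmetry the transform of $\Pi$ is $U+V(y_j+y_k)+Wy_jy_k$. In the local variable $w=-1/y_k$ it becomes
$$
Uw-V+Vy_jw-Wy_j,
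$$
and $Vy_jw$, if non-zero, has higher order than $V$.

By (M3), all the variables $s_j$ involved in the copy of $M$ therefore have the same $\xi_j$. So one variable, say $s_1$, is not involved, and $\Pi|_{s_1=\xi_1}$ is not $M$-free. This polynomial is the polarization, with degree $\kappa-1$, of
$$
F_1(z,s)=\Pi(z,\xi_1,s,\ldots,s).
$$
By induction, $F_1$ contains $M$ at some point $(\zeta',\xi)$.

If $\xi=\xi_1$, then $\Pi|_{s_1=\xi_1}$ contains $M$ at $(\zeta',\xi_1,\ldots,\xi_1)$. By (S), $\Pi$ contains $M$ at a diagonal point, which is impossible.

If $\xi\ne\xi_1$, choose a half-plane coordinate $w$ in which $\xi$ is $0$ and $\xi_1$ is $\infty$. Let $P(x,w)$ be a corresponding Cayley transform of $F$, with base point $(\zeta',\xi)$ and degree bound $\kappa$ in $w$. The transform of $F_1$ is a constant multiple of $\partial_wP$. This contradicts Lemma~\ref{l-deriv}.
\end{proof}

\subsection{Proof of Theorem \ref{t-neg}}

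The substitution $z_e=(1+ix_e)/(1-ix_e)$ transforms $L_r$ into a constant multiple of $\sum_B\prod_{e\in B}x_e$. By the matrix-tree theorem, this is the determinant of a reduced weighted Laplacian. Its imaginary part is positive definite when all $x_e\in H$, so the determinant does not vanish there. Thus $L_r$ is $\DD$-stable, and it contains $M$ at $\mathbf 1$.

The constant $1$ is $M$-free. Let $F$ be $\DD$-stable and $M$-free, and let $T$ act on at most $k$ variables and have a $\DD$-stable symbol. Then $S_T$ is $M$-free, since it has at most $2k<|E|$ variables. The product $F(u)S_T(z,w)$, in disjoint sets of variables, is $M$-free because $M$ is connected. By Lemmas~\ref{l-symbol}, \ref{l-polar} and \ref{l-trace}, $T(F)$ is $M$-free, and it is $\DD$-stable or zero. Hence $L_r$ is never reached. \qed

\section{Related Results}\label{s-HL}

For a finite graph $G$ with edge weights $w_e\ge0$, the {\em matching polynomial} is
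$$
\mu_G(y)=\sum_{\mathcal M}\ \prod_{e\in\mathcal M}(-w_e)\prod_{v\text{ not covered by }\mathcal M}y_v ,
$$
where $\mathcal M$ runs over the matchings of $G$. Heilmann and Lieb \cite{HL} proved that it is $H$-stable. Theorem~\ref{t-ising} yields a converse with a fixed multiplier, in the manner of P\'olya's theorem on positive forms. Its hypothesis holds for a dense set of $H$-stable polynomials in $\CC_\kappa[x]$.

\begin{theorem}\label{t-HL}
Let $f\in\CC_\kappa[x_1,\ldots,x_n]$ be such that the polynomial $\hat f$ in \eqref{e-cayley} is $\cD$-stable. For all sufficiently large $m$ there are a constant $C$ and a weighted graph $G$ such that
$$
f(x)\prod_{j=1}^n(x_j+i)^m=C\,\mu_G(y),
$$
where each $y_v$ is one of the variables $x_j$ or a constant with $\Im y_v\ge0$.
\end{theorem}

\begin{proof}
We use a variant of Fisher's passage from Ising models to dimers \cite{Fi}. For multi-affine $P(s_1,\ldots,s_k)$, put
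$$
P^\sharp(y)=\prod_j(y_j+i)\cdot P\!\left(\frac{y_1-i}{y_1+i},\ldots,\frac{y_k-i}{y_k+i}\right).
$$
Let $\mathcal C$ be the class of those $P$ for which $P^\sharp$ is a constant multiple of some $\mu_G(y_1,\ldots,y_k,0,\ldots,0)$. An edge and a triangle show that $\mathcal C$ contains $1+a(s+t)+st$ and $1+stu$, whose transforms are
$$
2\big((1+a)y_1y_2-(1-a)\big)\quad\text{and}\quad 2(y_1y_2y_3-y_1-y_2-y_3).
$$
The class is closed under products in disjoint variables. It is closed under traces, because
$$
(\tr_{s_1,s_2}P)^\sharp=-\tfrac12\,(1-\partial_{y_1}\partial_{y_2})P^\sharp\big|_{y_1=y_2=0},
$$
and $1-\partial_{y_1}\partial_{y_2}$ adds an edge of weight one to $G$.

Asano contractions and the substitution $s\mapsto tu$ are both obtained by taking traces against a factor of the form $1+stu$. By Theorem~\ref{t-ising} and the assembly of $Z_\Lambda$ in \S\ref{s-fact}, $\hat f$ therefore arises from some $P\in\mathcal C$ by setting each variable equal to a $z_j$ or to a constant $\lambda\in\cD$.

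In $P^\sharp$, the variable $z_j$ corresponds to the vertex weight $x_j$. A constant $\lambda\neq1$ corresponds to the weight $i(1+\lambda)/(1-\lambda)$, and $\lambda=1$ to deleting the vertex. If $z_j$ is used $m_j$ times, the resulting matching polynomial is a non-zero multiple of $f(x)\prod_j(x_j+i)^{m_j-\kappa_j}$. Each exponent can be raised by adding isolated edges of weight one with vertex weights $x_j$ and $i$, since $ix_j-1=i(x_j+i)$.
\end{proof}

\section{Further Directions}\label{s-further}

We have not been able to settle the following two questions.

\begin{itemize}
\item[(i)] Which polynomials divide a partition function as in Theorem~\ref{t-ising}\,(b) when all constant fugacities and all $\lambda_v$ are positive? Such a polynomial has no zeros on $\cD^n$ or on $[0,\infty)^n$. Is this sufficient, at least generically?
\item[(ii)] For the half-plane, our factorization uses division by $x+i$ (Remark~\ref{r-half}). Suppose that this is forbidden, and that each operator must be defined on a full space $\CC_\kappa[x_1,\ldots,x_k]$ and have an $H$-stable symbol $T[(x+w)^\kappa]$. Is there a $k$ for which the compositions of such operators are dense among all operators with $H$-stable symbol? We expect not, but the invariant of \S\ref{s-neg} is not preserved under limits.
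\end{itemize}

\end{document}
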